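# Generalized complex structures on conjugacy classes and compact homogeneous almost complex manifolds: existence and type change

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit generalized complex structure on every conjugacy class of a compact connected Lie group whose elements have no eigenvalue $-1$ in the adjoint representation, and on the analogous spaces defined by outer automorphisms. It follows that all compact 3-symmetric spaces are generalized complex. So is every compact simply connected homogeneous almost complex manifold of nonzero Euler characteristic which has no factor $E_8/SU(3)^4$. We also compute the type at every point.

## 1. Introduction

The generalized complex structures of Hitchin [20] and Gualtieri [19] include both complex and symplectic structures. A manifold which carries one is almost complex, and a central problem of the subject is to find which closed almost complex manifolds do.

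Lie theory has contributed to this problem through invariant structures. These were studied on nilmanifolds in [11], on semisimple groups in [4] and on flag manifolds in [25]. Boucetta and Mansouri [8] completed their classification on four dimensional Lie groups. Structures without symmetry have come mostly from surgery in dimension four (see [12]), where obstructions to stable structures are now known [13].

A classical family of almost complex manifolds escapes these approaches. It consists of the compact homogeneous spaces with an invariant almost complex structure, $\chi\neq0$ and $b_2=0$ [6, 26], such as
$$G_2/SU(3)=S^6,\qquad F_4/SU(3)^2,\qquad E_6/SU(3)^3,\qquad E_8/SU(9).$$
They have no symplectic form and no invariant generalized complex structure. A complex structure on $S^6$ was found only in 2026 [14, 17]. For the other spaces in Table 1, I know of no earlier generalized complex structure of any kind.

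This paper shows that, with one exception, these spaces are generalized complex. The structure is given by a single formula, once invariance under the group is weakened to invariance under a maximal torus.

A generalized complex structure on $M$ is an orthogonal complex structure $K$ on $TM\oplus T^*M$ whose $i$-eigenbundle $L$ is closed under the Courant bracket. No twisting 3-form is used here. Equivalently, $L$ is a maximal isotropic, Courant involutive subbundle of $(TM\oplus T^*M)\otimes\mathbb C$ with $L\cap\overline L=0$. The type at $p$ is $\dim_{\mathbb C}(L_p\cap T_p^*M\otimes\mathbb C)$. A structure which is everywhere of type $0$ determines a symplectic form.

The main results are the following.

1. Let $G$ be compact and connected, and let $\theta$ be an orthogonal automorphism of $\mathfrak g$ without eigenvalue $-1$. Then the homogeneous space defined by the fixed algebra of $\theta$ has an explicit real analytic generalized complex structure (Theorem 3.2). This covers all compact $k$-symmetric spaces with $k$ odd, and hence all simply connected homogeneous strictly nearly Kähler manifolds. The construction also applies to non-transitive actions (Theorem 3.1).

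2. Every compact simply connected homogeneous almost complex manifold with $\chi\neq0$ is generalized complex, provided that $E_8/SU(3)^4$ is not one of its factors (Theorem 4.1).

3. When $b_2=0$, no generalized complex structure on such a space is invariant (Proposition 4.4).

4. On a conjugacy class, the type at a point of the cell $B_+wB_-$ is $\ell(w)+\dim\ker(1+w)$ (Theorem 5.1).

The general existence problem is not settled here. Neither is the case of $E_8/SU(3)^4$, and Remark 4.5 shows that the method cannot reach it.

The Poisson tensors that we use are known. On a complex conjugacy class they are those of Semenov-Tian-Shansky [24]. Their splitting into an $r$-matrix term and an invariant term belongs to the theory of quasi-Poisson manifolds [2, 3]. See also [1], and [16] for quotients by subgroups of maximal rank. The new point is that, on the compact real form, one of these terms is real and the other is imaginary and nondegenerate. This is exactly what makes the graph of their sum a generalized complex structure.

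**Organization of the paper.** Section 2 contains three computations. Section 3 gives the construction. Section 4 treats homogeneous spaces of nonzero Euler characteristic, Section 5 computes the type, and Section 6 contains the table.

**Notations.** Throughout, $G$ is a compact connected Lie group and $\langle\,,\rangle$ is an invariant inner product on $\mathfrak g$, extended bilinearly to $\mathfrak g_{\mathbb C}$. We put
$$\varphi(x,y,z)=\langle[x,y],z\rangle .$$
We fix a maximal torus $T$ and positive roots, so that $\mathfrak g_{\mathbb C}=\mathfrak n_-\oplus\mathfrak t_{\mathbb C}\oplus\mathfrak n_+$. We write $\zeta=\zeta_-+\zeta_0+\zeta_+$ accordingly, and $\mathfrak b_\pm=\mathfrak t_{\mathbb C}\oplus\mathfrak n_\pm$. The standard $r$-matrix is the real skew-symmetric endomorphism $R$ of $\mathfrak g$ given by
$$R\zeta=i\zeta_+-i\zeta_- .$$
Subgroups such as $SU(3)^4\subset E_8$ are named up to finite covering.

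## 2. Preliminaries

A real or complex bivector field $\Pi$ defines the bracket $\{f,h\}=\Pi(df,dh)$ and its Jacobiator
$$\mathrm{Jac}_\Pi(f_1,f_2,f_3)=\sum_{\mathrm{cyc}}\{f_1,\{f_2,f_3\}\}.$$
This is a fixed multiple of the Schouten bracket $[\Pi,\Pi]$. In particular,
$$[\rho,\pi]=0\quad\Longrightarrow\quad\mathrm{Jac}_{\rho+i\pi}=\mathrm{Jac}_\rho-\mathrm{Jac}_\pi .\tag{1}$$
We use the same letter for a bivector and for the map $T^*M\to TM$ that it defines.

**Proposition 2.1.** *Let $\rho,\pi$ be real bivector fields on $M$ and let $\Pi=\rho+i\pi$. Suppose that $\pi$ is nondegenerate and $\mathrm{Jac}_\Pi=0$. Then*
$$L=\{\Pi\xi+\xi:\ \xi\in T^*M\otimes\mathbb C\}$$
*is a generalized complex structure. Its type at $p$ is $\dim_{\mathbb C}\ker\Pi_p$, and*
$$K=\begin{pmatrix}\rho\pi^{-1}&-\pi-\rho\pi^{-1}\rho\\ \pi^{-1}&-\pi^{-1}\rho\end{pmatrix}.\tag{2}$$

*Proof.* The graph of a bivector is maximal isotropic. It is Courant involutive if and only if the Jacobiator vanishes [15], and this computation is unchanged for complex coefficients.

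An element $\Pi\xi+\xi$ lies in $\overline L$ if and only if $\Pi\xi=\overline\Pi\xi$, that is, $\pi\xi=0$. Hence $L\cap\overline L=0$. Also $L\cap T^*M\otimes\mathbb C=\ker\Pi$. Finally, the matrix (2) is real and sends $\Pi\xi+\xi$ to $i(\Pi\xi+\xi)$. $\square$

Note that no bound on the size of $\rho$ is required.

For a skew-symmetric endomorphism $A$ of $\mathfrak g$, put
$$Y_A(x,y,z)=\sum_{\mathrm{cyc}}\langle[Ax,Ay],z\rangle .$$

**Proposition 2.2.** *Let $x\mapsto X_x$ be a linear map from $\mathfrak g$ to the vector fields on a manifold, with $[X_x,X_y]=\varepsilon X_{[x,y]}$ and $\varepsilon=\pm1$. Define the $\mathfrak g$-valued function $\delta f$ by $\langle\delta f,x\rangle=X_xf$. Then the bracket $\{f,h\}=\langle A\,\delta f,\delta h\rangle$ has Jacobiator $\varepsilon\,Y_A(\delta f_1,\delta f_2,\delta f_3)$.*

*Proof.* Use an orthonormal basis of $\mathfrak g$ and put $u_j=A\,\delta f_j$. Since $A$ is skew-symmetric,
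$$\{f_1,\{f_2,f_3\}\}=\sum_{a,b}u_1^a\left(u_2^b\,X_aX_bf_3-u_3^b\,X_aX_bf_2\right).$$
In the cyclic sum, the terms containing second derivatives of $f_3$ add up to
$$\sum_{a,b}u_1^au_2^b\,[X_a,X_b]f_3=\varepsilon\langle[u_1,u_2],\delta f_3\rangle .$$
The remaining terms are the cyclic permutations of this one. $\square$

Now let $\theta$ be an orthogonal automorphism of $\mathfrak g$. Put $\mathfrak h=\ker(1-\theta)$ and $\mathfrak m=\mathfrak h^\perp$. Define the skew-symmetric endomorphism $S$ by
$$S=(1+\theta)(1-\theta)^{-1}\ \text{ on }\mathfrak m,\qquad S=0\ \text{ on }\mathfrak h.\tag{3}$$
The construction rests on the opposite signs in the next statement.

**Proposition 2.3.** *We have $Y_R=\varphi$ on $\mathfrak g$ and $Y_S=-\varphi$ on $\mathfrak m$.*

*Proof.* If $x_1,x_2,x_3$ are eigenvectors of $A$ with eigenvalues $s_1,s_2,s_3$, then
$$Y_A(x_1,x_2,x_3)=e\,\varphi(x_1,x_2,x_3),\qquad e=s_1s_2+s_2s_3+s_3s_1.\tag{4}$$

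For $R$, take each $x_j$ in a root space or in $\mathfrak t_{\mathbb C}$. If $\varphi(x_1,x_2,x_3)\ne0$, the three weights add up to zero and are not all zero. Up to order and overall sign, $(s_1,s_2,s_3)$ is then $(i,-i,0)$ or $(i,i,-i)$. In both cases $e=1$.

For $S$, take eigenvectors of $\theta$ with eigenvalues $t_j\neq1$. If $\varphi(x_1,x_2,x_3)\neq0$, then $t_1t_2t_3=1$, because $\theta$ preserves $\varphi$. From $s_j=(1+t_j)/(1-t_j)$ we get $s_j-1=t_j(s_j+1)$. Therefore
$$0=\prod_j(s_j+1)-\prod_j(s_j-1)=2e+2,$$
and $e=-1$. $\square$

## 3. Generalized complex structures defined by the standard $r$-matrix

Let $G$ act on a manifold $M$. For $f\in C^\infty(M)$, define $Df:M\to\mathfrak g$ by
$$\langle Df(p),x\rangle=\tfrac{d}{dt}\big|_{t=0}f(e^{tx}p).$$
The $r$-matrix gives a real bivector field on $M$:
$$\rho(df,dh)=\langle R\,Df,Dh\rangle.\tag{5}$$

**Theorem 3.1.** *Let $\pi$ be a nondegenerate $G$-invariant real bivector field on $M$ such that*
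$$\mathrm{Jac}_\pi(f_1,f_2,f_3)=-\varphi(Df_1,Df_2,Df_3).\tag{Q}$$
*Then (2) is a $T$-invariant generalized complex structure on $M$.*

*Proof.* The fundamental vector fields of a left action satisfy the hypothesis of Proposition 2.2 with $\varepsilon=-1$. By Proposition 2.3,
$$\mathrm{Jac}_\rho(f_1,f_2,f_3)=-\varphi(Df_1,Df_2,Df_3),$$
so $\mathrm{Jac}_\rho=\mathrm{Jac}_\pi$.

The bivector $\rho$ is a sum of exterior products of fundamental vector fields, and each of these fields preserves $\pi$. Hence $[\rho,\pi]=0$. By (1), $\mathrm{Jac}_{\rho+i\pi}=0$, and Proposition 2.1 applies. The structure is $T$-invariant because $R$ commutes with $\mathrm{Ad}(T)$. $\square$

Condition (Q) says that $\pi/2$ is a quasi-Poisson bivector in the sense of [3]. We now verify it directly on the spaces of interest.

**Theorem 3.2.** *Let $\theta$ be an orthogonal automorphism of $\mathfrak g$ which does not have $-1$ as an eigenvalue. Let $H\subset G$ be a closed subgroup with Lie algebra $\mathfrak h=\ker(1-\theta)$, such that $\mathrm{Ad}(H)$ commutes with $\theta$. Then $M=G/H$ has a real analytic, $T$-invariant generalized complex structure. It is the graph of the complex bivector given at $p=aH$ by*
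$$\Pi(df,dh)=\big\langle(R+i\,\mathrm{Ad}_aS\,\mathrm{Ad}_a^{-1})\,Df,\ Dh\big\rangle,\tag{6}$$
*where $S$ is defined by (3).*

*Proof.* Regard functions on $M$ as right $H$-invariant functions on $G$. Define $\nabla f:G\to\mathfrak g$ by
$$\langle\nabla f(a),x\rangle=\tfrac d{dt}\big|_{t=0}f(ae^{tx}).$$
Then $\nabla f$ takes values in $\mathfrak m$, and $df\mapsto\nabla f(a)$ identifies $T^*_{aH}M$ with $\mathfrak m$. Moreover
$$Df(aH)=\mathrm{Ad}_a\nabla f(a),\qquad\nabla f(ak)=\mathrm{Ad}_k^{-1}\nabla f(a)\quad(k\in H).$$
Since $S$ commutes with $\mathrm{Ad}(H)$, the formula
$$\pi(df,dh)=\langle S\,\nabla f,\nabla h\rangle$$
defines a $G$-invariant bivector field on $M$. It is nondegenerate because $1+\theta$ is invertible.

Apply Proposition 2.2 to the left invariant vector fields on $G$, for which $\varepsilon=1$. Proposition 2.3 and the invariance of $\varphi$ give
$$\mathrm{Jac}_\pi(f_1,f_2,f_3)=Y_S(\nabla f_1,\nabla f_2,\nabla f_3)=-\varphi(Df_1,Df_2,Df_3).$$
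This is (Q), so Theorem 3.1 applies. The bivector $\rho+i\pi$ is (6), which is real analytic. $\square$

**Corollary 3.3.** *The following manifolds are generalized complex:*

1. *the conjugacy class of any $g\in G$ such that $-1$ is not an eigenvalue of $\mathrm{Ad}_g$;*
2. *every $G/H$ with $(G^\theta)_0\subset H\subset G^\theta$, where $\theta$ is an automorphism of $G$ of odd order;*
3. *every simply connected homogeneous strictly nearly Kähler manifold.*

*Proof.* For 1, take $\theta=\mathrm{Ad}_g$ and let $H$ be the centralizer of $g$. For 2, average the inner product over $\theta$. By Butruille's theorem [10], the manifolds in 3 are compact 3-symmetric spaces, so they are covered by 2. $\square$

**Example 3.4.** Let $k\geq3$ be odd, $m\geq1$ and $\lambda=e^{2\pi i/k}$. The conjugacy class of $\mathrm{diag}(I_m,\lambda I_m,\dots,\lambda^{k-1}I_m)$ in $PU(km)$ is
$$M_{k,m}=\big(U(km)/U(m)^k\big)/\mathbb Z_k,$$
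where $\mathbb Z_k$ permutes the $k$ orthogonal subspaces cyclically. The second real cohomology of the flag manifold is $\mathbb R^k/\mathbb R(1,\dots,1)$, which has no nonzero $\mathbb Z_k$-invariant vector. So $M_{k,m}$ is a closed generalized complex manifold with
$$\dim M_{k,m}=k(k-1)m^2,\qquad b_1=b_2=0,\qquad\chi=\frac{(km)!}{k\,(m!)^k}.$$
Products of $M_{3,1}$ and $M_{5,1}$ give examples with $b_2=0$ and $\chi\ne0$ in every even dimension at least $36$.

## 4. Homogeneous almost complex manifolds of nonzero Euler characteristic

Let $M$ be a compact simply connected almost complex manifold with $\chi(M)\neq0$, on which a Lie group of automorphisms acts transitively. A compact connected subgroup $G$ is already transitive [23]. The isotropy group $H$ is connected, and it contains a maximal torus $T$ [21].

After dividing by the center, $G$ is a product of simple adjoint groups $G_j$. Since $H$ is connected and contains $T$, it is a product of subgroups $H_j\subset G_j$. We call the spaces $G_j/H_j$ the factors of $M$. An invariant almost complex structure preserves every root space, so each factor inherits one.

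**Theorem 4.1.** *Let $M$ be a compact simply connected homogeneous almost complex manifold with $\chi(M)\neq0$. If no factor of $M$ is $E_8/SU(3)^4$, then $M$ admits a generalized complex structure.*

Products of generalized complex manifolds are generalized complex, so we may suppose that $G$ is simple and adjoint. We proceed in two steps. First we read the almost complex condition on the roots. Then we use it to find an element $g\in T$ to which Theorem 3.2 applies.

Let $\Delta_H\subset\Delta$ be the root systems of $H$ and $G$, and let $Q_H\subset Q$ be the lattices that they generate. The first step is classical (compare [6, 22, 26]), and we include a proof.

**Proposition 4.2.** *If $G/H$ has an invariant almost complex structure $J$, then*
$$2\alpha\notin Q_H\qquad\text{for all }\alpha\in\Delta\setminus\Delta_H.\tag{7}$$

*Proof.* We first check that $\Delta\cap Q_H=\Delta_H$. Let $\beta=\gamma_1+\dots+\gamma_k$ be a root, with $\gamma_j\in\Delta_H$. Then $(\beta,\gamma_j)>0$ for some $j$, so $\beta-\gamma_j$ is zero or a root. By induction on $k$ it lies in $\Delta_H\cup\{0\}$. As $\mathfrak h$ is a subalgebra, $\beta\in\Delta_H$.

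For a nonzero class $a\in Q/Q_H$ which contains a root, let $V_a$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta\in a$. We claim that $V_a$ is an irreducible $\mathfrak h$-module. If not, it has two distinct highest weights $\beta,\beta'$.

Suppose that $(\beta,\beta')>0$. Then $\beta-\beta'$ is a root lying in $Q_H$, hence in $\Delta_H$. After exchanging $\beta$ and $\beta'$ if necessary, it is positive. Then $[\mathfrak g_{\beta-\beta'},\mathfrak g_{\beta'}]\neq0$, although $\beta'$ is a highest weight. So $(\beta,\beta')\leq0$.

The weights $\beta,\beta'$ have the same component orthogonal to $\Delta_H$. Their components along each simple factor of $\mathfrak h$ are dominant. Two nonzero dominant vectors of an irreducible root system have positive inner product. It follows that the common orthogonal component vanishes, and that $\beta,\beta'$ are supported on different simple factors. Thus $\beta$ is the projection of $\beta-\beta'\in Q_H$ to a sum of simple factors. This gives $\beta\in Q_H$, a contradiction, and proves the claim.

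By Schur's lemma, $J$ is a scalar on $V_a$. It has opposite eigenvalues on $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$. So $\alpha$ and $-\alpha$ lie in different classes, which is (7). $\square$

**Proposition 4.3.** *Let $\Delta$ be irreducible, and let $\Delta_H$ be a closed subsystem of the same rank which satisfies (7). Then $Q/Q_H$ is cyclic, unless $(\Delta,\Delta_H)=(E_8,4A_2)$.*

*Proof.* Suppose that $\Delta_H\ne\Delta$. Choose a closed subsystem $\Delta'\subset\Delta$, with lattice $Q'$, in which $\Delta_H$ is a maximal proper closed subsystem.

By the theorem of Borel and de Siebenthal [5], $\Delta_H$ is obtained from $\Delta'$ by deleting a node of prime mark $p$ from the extended Dynkin diagram of one component, and $Q'/Q_H\cong\mathbb Z_p$. By (7), $p\neq2$. So this component is exceptional, and the replacement is one of
$$G_2\supset A_2,\quad F_4\supset2A_2,\quad E_6\supset3A_2,\quad E_7\supset A_2+A_5,$$
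$$E_8\supset A_2+E_6,\quad E_8\supset A_8,\quad E_8\supset2A_4 .$$
If $\Delta'=\Delta$, then $Q/Q_H$ is cyclic.

Otherwise $\Delta'$ is a proper subsystem of full rank with an exceptional component. The systems $G_2$, $F_4$ and $E_8$ lie in no larger irreducible system, and no root of $E_7$ is orthogonal to $E_6$. Hence $\Delta=E_8$, and $\Delta'$ is $E_6+A_2$ or $E_7+A_1$. Accordingly, $\Delta_H$ is $4A_2$ or $A_2+A_5+A_1$.

In the second case, the roots of $E_8$ orthogonal to $A_2$ form a system $E_6$. Its lattice contains that of $A_5+A_1$ with index $2$, which contradicts (7). $\square$

*Proof of Theorem 4.1.* Let $\Delta_1$ be the set of roots in the real span of $\Delta_H$, and let $Q_1$ be its lattice. A base of $\Delta_1$ extends to a base of $\Delta$ [9, VI.1.7], so $Q/Q_1$ is free.

Apply Propositions 4.2 and 4.3 to each irreducible component of $\Delta_1$. The exceptional pair does not occur, by hypothesis. So $Q_1/Q_H$ is a direct sum of cyclic groups, one for each component. Choose a character $\psi_1:Q_1/Q_H\to S^1$ which is injective on each summand. The class of a root of $\Delta_1$ lies in one summand, so (7) gives
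$$\psi_1(\alpha)^2\neq1\qquad\text{for }\alpha\in\Delta_1\setminus\Delta_H.$$

The extensions $\psi$ of $\psi_1$ to $Q/Q_H$ form a coset of the torus $\mathrm{Hom}(Q/Q_1,S^1)$. For each root $\alpha\notin\Delta_1$, the equation $\psi(\alpha)^2=1$ defines a closed nowhere dense subset of this coset. We can therefore choose $\psi$ with
$$\psi(\alpha)=1\ \text{ for }\alpha\in\Delta_H,\qquad\psi(\alpha)\neq\pm1\ \text{ for }\alpha\in\Delta\setminus\Delta_H.$$

Since $G$ is adjoint, there is $g\in T$ such that $\mathrm{Ad}_g$ acts on each $\mathfrak g_\alpha$ by $\psi(\alpha)$. The automorphism $\theta=\mathrm{Ad}_g$ has fixed algebra $\mathfrak h$ and no eigenvalue $-1$. It commutes with $\mathrm{Ad}(H)$ because $H$ is connected. Theorem 3.2 completes the proof. $\square$

The next result shows that invariance under $G$ had to be given up.

**Proposition 4.4.** *Let $G$ be semisimple, and let $H\neq G$ be a closed subgroup containing $T$. If $b_2(G/H)=0$, then $G/H$ has no $G$-invariant generalized complex structure.*

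*Proof.* Let $L$ be such a structure on $M=G/H$. Its projection $E\subset TM\otimes\mathbb C$ is an invariant involutive subbundle with $E+\overline E=TM\otimes\mathbb C$. So $E$ corresponds to an $\mathrm{Ad}(H)$-invariant subalgebra $\mathfrak k\supset\mathfrak h_{\mathbb C}$ with $\mathfrak k+\overline{\mathfrak k}=\mathfrak g_{\mathbb C}$. The set $P$ of its roots is closed and $P\cup(-P)=\Delta$. Hence $P$ contains a positive system [9, VI.1.7].

Suppose that $\mathfrak k\neq\mathfrak g_{\mathbb C}$, and put
$$\mu(x)=i\,\mathrm{tr}\big(\mathrm{ad}_x\text{ on }\mathfrak g_{\mathbb C}/\mathfrak k\big),\qquad x\in\mathfrak h .$$
This is a real $H$-invariant linear form. It is nonzero, because on $\mathfrak t$ it is a multiple of a nonempty sum of negative roots. Extend it by zero on $\mathfrak h^\perp$. Then $\mu([x,y])$ defines a closed invariant 2-form on $M$, which is nonzero since $[\mathfrak g,\mathfrak g]=\mathfrak g$.

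If this form were exact, averaging would give it an invariant primitive. But there is no nonzero invariant 1-form, since $T$ fixes no nonzero vector of $\mathfrak h^\perp$. So $b_2(M)\neq0$, a contradiction.

Thus $E=TM\otimes\mathbb C$ and $L$ is everywhere of type $0$. Then $M$ is symplectic, which again contradicts $b_2=0$. $\square$

**Remark 4.5.** On $E_8/SU(3)^4$, no $E_8$-invariant bivector satisfies (Q).

Indeed, $Q/Q_H$ is then the tetracode, a self-orthogonal plane in $\mathbb F_3^4$ whose nonzero words have three nonzero entries. The roots in the class $a$ are the 4-tuples of minimal weights of $A_2$ prescribed by $a$. Two minimal weights have inner product $\frac23$ or $-\frac13$ if their classes agree, and $-\frac23$ or $\frac13$ if their classes are opposite. Two independent words overlap in two places, where they agree once and are opposite once. So any nonzero classes $a,b$ with $a+b\neq0$ contain roots with inner product $-1$, whose sum is a root.

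An invariant bivector is given by scalars $s_a$ on the modules $V_a$, with $s_{-a}=-s_a$. By (4), condition (Q) requires
$$s_as_b+s_bs_c+s_cs_a=-1$$
whenever $a,b,c$ are nonzero and $a+b+c=0$. Taking $a=b=c$ gives $s_a^2=-\frac13$ for every $a\neq0$. The equation then forces $s_a=s_b$ for all independent $a,b$. This is impossible, since $b$ can be replaced by $-b$.

## 5. The type of the structures

We keep the hypotheses of Theorem 3.2. For $p=aH$, put $\theta_p=\mathrm{Ad}_a\,\theta\,\mathrm{Ad}_a^{-1}$, and define $\mathfrak h_p$, $\mathfrak m_p$ and $S_p$ from $\theta_p$ as in Section 2.

Let $B_\pm\subset G_{\mathbb C}$ be the Borel subgroups with Lie algebras $\mathfrak b_\pm$. Recall that $G_{\mathbb C}$ is the disjoint union of the cells $B_+wB_-$, where $w$ runs over the Weyl group. We write $\ell(w)$ for the length of $w$. The second assertion below corresponds to the rank formula of Evens and Lu [18] for complex conjugacy classes.

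**Theorem 5.1.** *The structure (6) has the following properties.*

1. *Its type at $p$ is the dimension of*
$$Z_p=\{\zeta\in\mathfrak b_-:\ \theta_p\zeta\in\mathfrak b_+,\ \ \zeta_0+(\theta_p\zeta)_0=0\}.$$
2. *If $\theta_p=\mathrm{Ad}_x$ with $x\in G\cap B_+wB_-$, the type at $p$ is $\ell(w)+\dim\ker(1+w)$, where $w$ acts on $\mathfrak t$.*
3. *The type is $0$ on a dense open set.*

*Proof.* 1. By Proposition 2.1 and (6), the type is the dimension of
$$\{\xi\in(\mathfrak m_p)_{\mathbb C}:\ (R+iS_p)\xi\in(\mathfrak h_p)_{\mathbb C}\}.\tag{8}$$
For $\zeta\in\mathfrak g_{\mathbb C}$, let $\zeta_{\mathfrak h}$ be its component in $(\mathfrak h_p)_{\mathbb C}$ and put $\xi=(1-\theta_p)\zeta$. Then
$$(R+i)\zeta-(R-i)\theta_p\zeta=(R+iS_p)\xi+2i\zeta_{\mathfrak h}.$$
The map $\zeta\mapsto(\xi,\zeta_{\mathfrak h})$ is an isomorphism onto $(\mathfrak m_p\oplus\mathfrak h_p)_{\mathbb C}$. So (8) is isomorphic to the space of solutions of $(R+i)\zeta=(R-i)\theta_p\zeta$. This equation reads
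$$2i\zeta_++i\zeta_0=-i(\theta_p\zeta)_0-2i(\theta_p\zeta)_-,$$
and its space of solutions is $Z_p$.

2. Write $x=n_+\dot wn_-$, where $n_\pm\in\exp\mathfrak n_\pm$ and $\dot w$ represents $w$. The operators $\mathrm{Ad}_{n_\pm}$ preserve $\mathfrak b_\pm$ and do not change the components in $\mathfrak t_{\mathbb C}$ of their elements. So $\mathrm{Ad}_{n_-}$ maps $Z_p$ onto
$$\{\zeta\in\mathfrak b_-:\ \mathrm{Ad}_{\dot w}\zeta\in\mathfrak b_+,\ (1+w)\zeta_0=0\}=\ker(1+w)_{\mathbb C}\oplus\bigoplus_{\alpha<0,\ w\alpha>0}\mathfrak g_\alpha .$$
The last sum has $\ell(w)$ terms.

3. Let $\mathfrak a$ be a maximal abelian subalgebra of $\mathfrak h$, and let $\mathfrak z$ be its centralizer in $\mathfrak g$. The vectors of $\mathfrak z$ fixed by $\theta$ are those of $\mathfrak a$, and they are central in $\mathfrak z$. So $\theta$ fixes no nonzero vector of the semisimple algebra $[\mathfrak z,\mathfrak z]$. A semisimple automorphism of a nonzero semisimple Lie algebra always has a nonzero fixed vector [7]. Hence $\mathfrak z$ is abelian, and $\mathfrak a$ contains a regular element of $\mathfrak g$.

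We can thus choose $p$ so that $\theta_p$ fixes an element of the open positive chamber of $\mathfrak t$. Then $\theta_p$ preserves $\mathfrak b_\pm$, and
$$Z_p=\{\zeta\in\mathfrak t_{\mathbb C}:(1+\theta_p)\zeta=0\}=0.$$
Since $\Pi$ is real analytic and $M$ is connected, $\Pi$ is nondegenerate on a dense open set. $\square$

On a conjugacy class, the symplectic locus is therefore the intersection with the big cell $B_+B_-$. If $G$ is simply connected, the type change locus is the union of the zero sets of the principal minors $x\mapsto(xv_j,v_j)$. Here $v_j$ is a highest weight vector of the $j$-th fundamental representation, and $(\,,)$ is an invariant Hermitian product. When $b_2=0$ this locus is not empty, unless the class is a point.

**Example 5.2.** Let $S^6$ be the unit sphere of the imaginary octonions. It is identified with a conjugacy class of elements of order three in $G_2$ by $u\mapsto x_u$, where
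$$x_uv=-\tfrac12v+\tfrac32\langle u,v\rangle u+\tfrac{\sqrt3}2\,u\times v .$$
Here $S=\pm J/\sqrt3$, where $J$ is the octonionic almost complex structure. So $\pi$ is a constant multiple of the inverse of the nearly Kähler 2-form, and $\rho$ is a sum of six exterior products of Killing fields.

The structure (2) has type $0$ or $2$ at every point. Choose an orthonormal basis in which $e_3=e_1\times e_2$ and $(e_1-ie_2)/\sqrt2$ is a highest weight vector. The minor of the seven dimensional representation is then
$$-\tfrac12+\tfrac34(u_1^2+u_2^2)+i\tfrac{\sqrt3}2u_3 .$$
So the type change locus contains $\{u_3=0,\ u_1^2+u_2^2=\tfrac23\}\cong S^1\times S^3$.

## 6. Table

By the proof of Proposition 4.3, Table 1 lists all the spaces $G/H$ of positive dimension with $G$ simple, $H$ connected, $\chi\ne0$, $b_2=0$ and an invariant almost complex structure. None of them is symplectic, and none has a $G$-invariant generalized complex structure.

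| $G$ | $H$ | $\dim$ | $\chi$ | $Q/Q_H$ | Generalized complex |
|---|---|---|---|---|---|
| $G_2$ | $SU(3)$ | 6 | 2 | $\mathbb Z_3$ | Yes |
| $F_4$ | $SU(3)^2$ | 36 | 32 | $\mathbb Z_3$ | Yes |
| $E_6$ | $SU(3)^3$ | 54 | 240 | $\mathbb Z_3$ | Yes |
| $E_7$ | $SU(3)\,SU(6)$ | 90 | 672 | $\mathbb Z_3$ | Yes |
| $E_8$ | $SU(3)\,E_6$ | 162 | 2240 | $\mathbb Z_3$ | Yes |
| $E_8$ | $SU(9)$ | 168 | 1920 | $\mathbb Z_3$ | Yes |
| $E_8$ | $SU(5)^2$ | 200 | 48384 | $\mathbb Z_5$ | Yes |
| $E_8$ | $SU(3)^4$ | 216 | 537600 | $\mathbb Z_3^2$ | Not decided |

*Table 1. Homogeneous almost complex spaces of simple groups with $\chi\neq0$ and $b_2=0$.*
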